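\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\EF}{\mathsf{EF}}
\newcommand{\iEF}{\mathsf{iEF}}
\newcommand{\GOS}{\mathsf{G^*_1}}
\newcommand{\SOT}{\mathsf{S^1_2}}
\newcommand{\VOT}{\mathsf{V^1_2}}
\newcommand{\SOTEXP}{\mathsf{S^1_2}+\textsf{1-EXP}}
\newcommand{\PV}{\mathsf{PV}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\coNP}{\mathbf{coNP}}
\newcommand{\Ppoly}{\mathbf{P}/\mathrm{poly}}
\newcommand{\FPpoly}{\mathbf{FP}/\mathrm{poly}}
\newcommand{\SharpP}{\#\mathbf{P}}
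\newcommand{\ParityP}{{\oplus}\mathbf{P}}
\newcommand{\ttf}{\operatorname{tt}}
\newcommand{\Hard}{\operatorname{Hard}}
\newcommand{\Cert}{\operatorname{Cert}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bits}{\{0,1\}}

\title{Circuit Lower Bounds from Proof Lower Bounds\\ without Interactive Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arteche, Khaniki, Pich and Santhanam proved that a superpolynomial lower bound for
Implicit Extended Frege ($\iEF$), augmented with axioms asserting the average-case
hardness of a Boolean function, implies $\SharpP\not\subseteq\FPpoly$. Their argument
formalizes the sum-check protocol in a theory with exponentiation, and reaches
propositional logic through approximate counting and a complete search problem for
that theory.

We give a short proof that uses none of these tools. It consists of one polynomial
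identity, one exchange of two sums, and one hybrid argument. Soundness is proved by
polynomial-time reasoning alone, so the result also gets stronger: it holds for
Extended Frege in place of $\iEF$, as those authors asked, and the conclusion improves
to $\ParityP\not\subseteq\Ppoly$.
\end{abstract}

\section{Introduction}

Circuit complexity and proof complexity are stuck at similar places. We have no
superpolynomial lower bound on the circuit size of an explicit function, and none on
the length of proofs in Extended Frege ($\EF$), the system whose lines are circuits.
It is natural to expect that the second problem is at least as hard as the first.
Turning this expectation into a theorem is delicate: Pich and Santhanam \cite{PS23}
observed that if superpolynomial lower bounds for some Cook--Reckhow system imply
$\NP\not\subseteq\Ppoly$, then $\NP$ already requires circuits larger than any fixed
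polynomial.

The known connections for strong systems therefore change the setting or add
assumptions. Grochow and Pitassi \cite{GP18} derived $\mathbf{VP}\neq\mathbf{VNP}$ from
lower bounds for the Ideal Proof System, whose proofs are algebraic circuits checked
with randomness. Pich and Santhanam \cite{PS23} derived $\NP\not\subseteq\Ppoly$ from
$\EF$ lower bounds, assuming feasible proofs of a circuit lower bound for $\mathbf{E}$
and of a reduction basing one-way functions on the hardness of $\NP$.

Arteche, Khaniki, Pich and Santhanam \cite{AKPS24} dispensed with the second
assumption by moving to Kraj\'\i\v{c}ek's Implicit Extended Frege \cite{Kra04}. For a
family $h$ of Boolean functions, they add to $\iEF$ axioms $\ttf(h_\ell)$ saying that
$h_\ell$ is hard on average for circuits of size $2^{\ell/4}$. They show that if the
resulting system $\iEF^{\ttf(h)}$ is not polynomially bounded, then
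$\SharpP\not\subseteq\FPpoly$. Their proof, the only one we know of, rests on three
substantial results. The first is Khaniki's formalization \cite{Kha24} of the soundness
of the sum-check protocol \cite{LFKN92} in the theory $\SOTEXP$. The second is
Je\v{r}\'abek's theorem on approximate counting \cite{Jer07}. The third is a
characterization of the $\forall\Sigma^b_1$ consequences of $\SOTEXP$ by a complete
search problem.

\subsection*{Contributions}

We prove their theorem without any of the three. The logic we need is the textbook
relation between $\SOT$, $\EF$ and $\GOS$, and the combinatorics and algebra are proved
here in full. The argument gives the following, where $\EF^{\ttf(h)}$ is plain Extended
Frege with the same hardness axioms.

\begin{theorem}[Main theorem, informal]\label{thm:informal}
Let $h$ be any family of Boolean functions. If $\EF^{\ttf(h)}$ or $\iEF^{\ttf(h)}$ is
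not polynomially bounded, then $\ParityP\not\subseteq\Ppoly$, and hence
$\SharpP\not\subseteq\FPpoly$.
\end{theorem}

The case of $\iEF$ and $\SharpP$ is the main theorem of \cite{AKPS24}. The case of $\EF$
answers the question, raised there, of whether $\iEF$ can be replaced by Extended Frege.
As in that paper, the axioms can be dropped if the system proves them.

\begin{corollary}\label{cor:intro}
Let $S$ be $\EF$ or $\iEF$, and suppose that for some family $h$ the formulas
$\ttf(h_\ell)$ have polynomial-size $S$-proofs for all large $\ell$. If $S$ is not
polynomially bounded, then $\ParityP\not\subseteq\Ppoly$.
\end{corollary}

For $S=\EF$ this hypothesis is in tension with conjectures of Kraj\'\i\v{c}ek and
Razborov (see the discussion in \cite{KPS26}). Theorem~\ref{thm:informal} has no such
hypothesis.

\subsection*{Outline of the proof}

The soundness proof for sum-check compares the prover's messages with the true
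exponential sums, and this is what forces exponentiation into the theory. Our soundness
proof never mentions the true values.

A DNF tautology with arithmetized terms $T_j$ satisfies an identity $\sum_jT_jQ_j=1$,
in which the $Q_j$ have low degree and can be evaluated in $\ParityP$. Suppose we are
given Boolean circuits $C_j$ that are claimed to compute the $Q_j$. We test the identity
at a point, and the degree of each $C_j$ along a line through that point. If the test
succeeds on a grid of lines in some plane through an assignment $a$, then summing over
the grid by rows and by columns shows that $a$ satisfies the formula.

It remains to find such a plane for every $a$. The proof system runs the test on the
polynomially many outputs of a Nisan--Wigderson generator. The lines needed for $a$ are
obtained from these by adding fixed vectors, and a hard function guarantees that the
test still succeeds on almost all shifted outputs. This step compares the generator only
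with its own shifts, and never with the uniform distribution. All counting is therefore
over the seeds, and is exact.

The ingredients have known sources. The identity is the one used by Grochow and Pitassi
\cite{GP18}. Evaluation along a random line is due to Beaver and Feigenbaum \cite{BF90}
and Lipton \cite{Lip91}, and testing an untrusted polynomial before using it is as in
Babai, Fortnow and Lund \cite{BFL91}. The row-and-column argument is a simple case of
the analysis of the low-degree test by Rubinfeld and Sudan \cite{RS96}, which follows
Blum, Luby and Rubinfeld \cite{BLR93}; the linearity test of the latter has been
formalized in bounded arithmetic in \cite{Pic15,CLOW26}. The predictor is that of Yao
\cite{Yao82} and Nisan and Wigderson \cite{NW94}, whose analysis Je\v{r}\'abek
\cite{Jer07} made feasible, and expressing largeness by shifts goes back to Lautemann
\cite{Lau83}. Finally, Pich and Santhanam \cite{PS23} used random self-reducibility and
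hardness axioms to prove the correctness of circuits for the discrete logarithm. What
we add is a combination of these ideas that applies to all tautologies and involves no
probability over a large set.

\subsection*{Open problems}

\paragraph{The complexity of the coefficients.} By \cite{VV86},
$\NP\not\subseteq\Ppoly$ implies $\ParityP\not\subseteq\Ppoly$, and the converse is
open. Can the conclusion be improved to $\NP\not\subseteq\Ppoly$? We use $\ParityP$ only
to evaluate the $Q_j$, so it would be enough to find such an identity whose coefficients
have polynomial degree and can be evaluated in the polynomial hierarchy.

\paragraph{Weaker systems.} Is there an analogous theorem for Frege, with formula lower
bounds in the axioms and in the conclusion?

\section{Preliminaries}

We refer to \cite{Kra95,Kra19} for background on proof complexity and bounded
arithmetic.

\subsection{Proof complexity}\label{sec:pc}

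A system is \emph{polynomially bounded} if every tautology $\psi$ has a proof of size
$|\psi|^{O(1)}$. As in \cite{AKPS24}, we use this term also for systems that are unsound
or not checkable in polynomial time. For a set $A$ of formulas, $S+A$ is the system $S$
with all substitution instances of members of $A$ as further axioms.

We use two standard observations. The first is that for $\EF+A$ it suffices to consider
DNFs. Given $\psi$, take a new variable for each subformula, and let $\psi^\circ$ be the
DNF saying that either one of the defining equations of these variables fails, or the
variable for $\psi$ is true. If $\psi$ is a tautology, so is $\psi^\circ$. Substituting
the subformulas back turns a proof of $\psi^\circ$ into a proof of $\psi$ with polynomial
overhead. We assume throughout that no term of a DNF mentions a variable twice.

The second is that $\GOS+A$ polynomially simulates $\EF+A$, where $\GOS$ is the
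tree-like quantified sequent calculus for $\Sigma^q_1$ formulas. The usual simulation
applies. An $(\EF+A)$-proof of $\psi$ gives a short tree-like proof of the sequent
$\Gamma,E_1,\dots,E_s\Rightarrow\psi$, where $\Gamma$ lists the instances of $A$ and
$E_i$ is the extension axiom introducing the variable $v_i$. Cut away $\Gamma$. Then, for
$i=s,\dots,1$, quantify $v_i$ existentially on the left and cut with the easily provable
formula $\exists v_iE_i$.

\subsection{Bounded arithmetic}

We work in Buss's theory $\SOT$, with symbols for the polynomial-time ($\PV$) functions.
It has induction for polynomial-time predicates, so it can count explicitly listed sets
and rearrange explicitly listed sums. We write $\|\alpha\|$ for the propositional
translations of a formula $\alpha$. The following combines Buss's witnessing theorem
with Cook's translation.

\begin{theorem}[\cite{Bus86,Coo75}; see \cite{Kra95}]\label{thm:cook}
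If $\SOT\vdash\forall x\,\exists y\,\alpha(x,y)$ with $\alpha$ quantifier-free, then
there is a $\PV$-function $W$ such that the formulas $\|\alpha(x,W(x))\|$ have
polynomial-size $\EF$-proofs.
\end{theorem}

Let $f:\bits^\ell\to\bits$ be given by its truth table, of length $|f|=2^\ell$. The
formula $\Hard(f)$ says that every circuit $D$ of size at most $2^{\ell/4}$ satisfies
\[
  \Pr_{u\in\bits^\ell}[D(u)=f(u)]<\tfrac12+2^{-\ell/4}.
\]
It has the form $\forall D\,\theta(f,D)$, where $\theta$ is quantifier-free and includes
the bound on $D$. Let $\ttf(f)$ be the translation of $\theta$, with the bits of $f$
substituted and those of $D$ left free. This is the formula
$\ttf^{\mathrm{avg}}_{1/4}(f,2^{\ell/4})$ of \cite{AKPS24}, and it has size $|f|^{O(1)}$.

\begin{definition}[The systems with hardness axioms]
For a family $h=\{h_\ell\}_{\ell\in\mathbb N}$ with $h_\ell:\bits^\ell\to\bits$ and for
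$n_0\in\mathbb N$, let $A=\{\ttf(h_\ell)\}_{\ell\ge n_0}$, and set
\[
  \EF^{\ttf(h,n_0)}=\EF+A,\qquad \iEF^{\ttf(h,n_0)}=\GOS+\|\Psi\|+A .
\]
\end{definition}

The second system is the one defined in \cite{AKPS24}. There $\Psi$ is a certain
$\forall\Sigma^b_1$ sentence that makes $\GOS+\|\Psi\|$ equivalent to $\iEF$. Our proofs
never use the axioms $\|\Psi\|$. The next result is needed only for
Corollary~\ref{cor:intro}; in it, $\VOT\supseteq\SOT$ is the second-order counterpart of
$\SOTEXP$.

\begin{theorem}[{\cite[Thm.~2.1]{Kra04}}]\label{thm:kra}
The theory $\VOT$ proves the soundness of $\iEF$, and $\iEF$ polynomially simulates
every proof system whose soundness is provable in $\VOT$.
\end{theorem}

\subsection{Finite fields and the Nisan--Wigderson generator}\label{sec:nw}

A field $\F$ will have $q=2^\kappa$ elements, represented by the strings in
$\bits^\kappa$. Addition is bitwise XOR, and multiplication is given by a table. We call
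$\F$ \emph{suitable for $n$} if $\sum_{t\in\F^*}t^i$ equals $1$ for $i=0$ and equals $0$
for $1\le i\le 2n$. This can be checked from the table in polynomial time, and by
linearity it gives
\begin{equation}\label{eq:sum}
  \sum_{t\in\F^*}g(t)=g(0)\qquad\text{for every polynomial $g$ of degree at most $2n$.}
\end{equation}
Every such field with $q>2n+1$ is suitable. Indeed, $q-1$ is odd, and for $1\le i\le2n$
the sum is unchanged when multiplied by $\gamma^i\ne1$, where $\gamma$ generates $\F^*$.

For an integer $r\geq1$ we fix the parameters
\[
  M=2^r,\qquad \ell=12r,\qquad d=2^{13}\ell .
\]
An \emph{$r$-design} is a list of $m\le M$ sets $I_1,\dots,I_m\subseteq[d]$ of size
$\ell$, any two of which share at most $r$ points. Designs exist for every $m\le M$. A
random $\ell$-subset of $[d]$ meets a given one in $r$ or more points with probability at
most $2^\ell(\ell/d)^r=1/M$, so the sets can be chosen one after another. A design and a
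function $f:\bits^\ell\to\bits$ define the generator \cite{NW94}
\[
  G_f(z)=\bigl(f(z|_{I_1}),\dots,f(z|_{I_m})\bigr),\qquad z\in\bits^d .
\]
The number $2^d$ of seeds is polynomial in $|f|$. Given $f$, the theory $\SOT$ can
therefore list the seeds and compute probabilities over them exactly.

\section{Main result}

Let $\varphi=\tau_1\lor\dots\lor\tau_k$ be a DNF in $n$ variables, and let $\F$ be
suitable for $n$. Let $T_j$ be the product of $x_i$ over the positive literals of
$\tau_j$ and of $1+x_i$ over its negative literals. It has degree at most $n$, and it
vanishes on every Boolean assignment that falsifies $\tau_j$.

\begin{definition}[The line test]\label{def:test}
Let $C_1,\dots,C_k$ be Boolean circuits computing maps $\F^n\to\F$. A pair
$(x,y)\in\F^n\times\F^n$ \emph{passes} if
\begin{enumerate}[label=(\roman*)]
  \item $\sum_jT_j(x)\,C_j(x)=1$, and
  \item for each $j$, the map $u\mapsto C_j(x+uy)$ on $\F$ is given by a polynomial of
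        degree at most $n$.
\end{enumerate}
Condition (ii) is checked by interpolating a list of $n+1$ coefficients and comparing at
all $q$ points. We let $B$ be the circuit, with $m=2n\kappa$ inputs, that accepts
$(x,y)$ if and only if $(tx,y)$ and $(ty,x)$ pass for all $t\in\F^*$.
\end{definition}

The circuit $B$ is constructed in polynomial time from $\varphi$, $\F$ and the $C_j$.
The only use of the circuit upper bound is in the next lemma, which does not need to be
formalized.

\begin{lemma}[Completeness]\label{lem:complete}
Suppose $\ParityP\subseteq\Ppoly$. For every DNF tautology $\varphi$ there are a
suitable field and circuits $C_1,\dots,C_k$, all of size $|\varphi|^{O(1)}$, for which
$B$ accepts every input.
\end{lemma}

\begin{proof}
Let $q$ be the least power of two above $2n+1$. For $b\in\bits^n$, let $j(b)$ be the
index of the first term that $b$ satisfies, and put
\[
  Q_j(x)=\sum_{b\,:\,j(b)=j}\ \ \prod_{i\,:\,x_i\text{ not in }\tau_j}(1+b_i+x_i).
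\]
If $b$ satisfies $\tau_j$, the factors $1+b_i+x_i$ omitted from this product are exactly
the factors of $T_j$. Hence
\[
  \sum_jT_jQ_j=\sum_{b\in\bits^n}\prod_{i=1}^n(1+b_i+x_i)
  =\prod_{i=1}^n\bigl((1+x_i)+x_i\bigr)=1 .
\]
Since also $\deg Q_j\le n$, every pair passes when $C_j$ computes $Q_j$. Addition is
XOR, so each bit of $Q_j(x)$ is the parity of the number of $b$ whose summand has a $1$
in that position. This is a $\ParityP$ predicate of $\varphi$, $\F$, $j$, $x$ and the
position, and so it has polynomial-size circuits.
\end{proof}

We turn to soundness, where the $C_j$ are arbitrary. One plane through an assignment is
enough to show that the assignment satisfies $\varphi$.

\begin{lemma}[One plane suffices]\label{lem:plane}
The theory $\SOT$ proves the following, in the setting of Definition~\ref{def:test}. Let
$a\in\bits^n$ and $x,y\in\F^n$. If $(a+tx,y)$ and $(a+ty,x)$ pass for all $t\in\F^*$,
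then $a$ satisfies $\varphi$.
\end{lemma}

\begin{proof}
With $t$ and $u$ ranging over $\F^*$, we have
\begin{align*}
  1&=\sum_t\sum_jT_j(a+tx)\,C_j(a+tx)\\
   &=\sum_j\sum_u\sum_tT_j(a+tx)\,C_j(a+tx+uy)\\
   &=\sum_j\sum_uT_j(a)\,C_j(a+uy).
\end{align*}
The first equality is (i) for the pairs $(a+tx,y)$, together with $\sum_t1=1$. The
second applies \eqref{eq:sum} to $u\mapsto C_j(a+tx+uy)$, which has degree at most $n$
by (ii) for the same pairs. The third applies \eqref{eq:sum} to
$t\mapsto T_j(a+tx)\,C_j(a+uy+tx)$, which has degree at most $2n$ by (ii) for the pair
$(a+uy,x)$. It follows that $T_j(a)\neq0$ for some $j$, so $a$ satisfies $\tau_j$.

The sums have at most $kq^2$ terms, and the univariate polynomials come with explicit
coefficient lists, so the calculation is available in $\SOT$.
\end{proof}

The plane will be supplied by the following property of the generator.

\begin{lemma}[Shifting the generator]\label{lem:shift}
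There is a constant $r_0$ for which $\SOT$ proves the following. Let $r\ge r_0$, let
$I_1,\dots,I_m$ be an $r$-design, and let $f:\bits^{12r}\to\bits$ satisfy $\Hard(f)$.
Let $B$ be a circuit of size at most $M=2^r$ that accepts $G_f(z)$ for every seed $z$.
Then for every list of at most $M$ strings $s\in\bits^m$ there is a seed $z$ such that
$B$ accepts $G_f(z)\oplus s$ for all $s$ in the list.
\end{lemma}

\begin{proof}
Put $\rho(s)=\Pr_z[B(G_f(z)\oplus s)=0]$, so that $\rho(0)=0$. We claim that for every
$s$ and every unit vector $e_i$,
\begin{equation}\label{eq:step}
  \rho(s\oplus e_i)<\rho(s)+2/M^3 .
\end{equation}
Consider the following predictor $P_b(z)$ for $f(z|_{I_i})$, where $b$ is a bit. It
overwrites the $i$th bit of $G_f(z)$ with $b$, adds $s$, and runs $B$. It outputs $b$ if
$B$ accepts, and $1-b$ otherwise. When $b=f(z|_{I_i})$, the prediction is correct exactly
if $B$ accepts $G_f(z)\oplus s$. For the other value of $b$, it is correct exactly if $B$
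rejects $G_f(z)\oplus s\oplus e_i$. Thus
\[
  \Pr_{b,z}\bigl[P_b(z)=f(z|_{I_i})\bigr]
  =\tfrac12\bigl(1-\rho(s)\bigr)+\tfrac12\,\rho(s\oplus e_i).
\]
If \eqref{eq:step} fails, this is at least $1/2+1/M^3$. By averaging, we can fix $b$ and
the bits of $z$ outside $I_i$ and keep this success probability. Each bit of $G_f(z)$
other than the $i$th now depends on at most $r$ variables, so it is computed by a
decision tree with $O(M)$ gates. The predictor becomes a circuit of size $O(M^2)$ in the
variables $z|_{I_i}$. For $r_0$ large enough this size is at most $M^3=2^{\ell/4}$,
contradicting $\Hard(f)$.

Switching on the bits of $s$ one at a time, \eqref{eq:step} gives
$\rho(s)\le2m/M^3\le2/M^2$ for every $s$. So the fraction of seeds that fail for some
string in the list is at most $2/M<1$.

This proof takes place in $\SOT$. The function $\rho$ is polynomial-time computable from
$f$, $B$ and the design, the averaging is a search through polynomially many choices, and
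the decision trees are read off $f$. The induction is on the quantifier-free statement
that $\rho$ is at most $2i/M^3$ on the first $i$ bits of $s$ padded with zeros.
\end{proof}

We now collect the data that the proof system has to check.

\begin{definition}[Certificates]
Let $\varphi$ be a DNF in $n$ variables, and let $f$ be a truth table on $12r$ inputs
with $r\ge r_0$. The polynomial-time predicate $\Cert(\varphi,f,w)$ says that $w$
consists of a field suitable for $n$, circuits $C_1,\dots,C_k$, and an $r$-design with
$m=2n\kappa$ sets, such that $2q$ and the size of the resulting circuit $B$ are at most
$2^r$, and $B$ accepts $G_f(z)$ for every seed $z$.
\end{definition}

\begin{proposition}[Soundness]\label{prop:sound}
The theory $\SOT$ proves $\Cert(\varphi,f,w)\land\Hard(f)\to\Sat(\varphi,a)$, where
$\Sat(\varphi,a)$ says that the assignment $a$ satisfies $\varphi$.
\end{proposition}

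\begin{proof}
Identify $\bits^m$ with $\F^n\times\F^n$, so that XOR is vector addition. Apply
Lemma~\ref{lem:shift} to the $2(q-1)$ shifts $(t^{-1}a,0)$ and $(0,t^{-1}a)$, for
$t\in\F^*$. We obtain a pair $(x,y)=G_f(z)$ such that $B$ accepts $(x+t^{-1}a,y)$ and
$(x,y+t^{-1}a)$ for every $t\in\F^*$. By the definition of $B$, the pairs $(a+tx,y)$ and
$(a+ty,x)$ pass. Now apply Lemma~\ref{lem:plane}.
\end{proof}

\begin{lemma}[Simulation]\label{lem:sim}
If $\Cert(\varphi,f,w)$ holds, then $\varphi$ has an $(\EF+\{\ttf(f)\})$-proof of size
polynomial in $|\varphi|+|f|+|w|$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:sound} and Theorem~\ref{thm:cook}, there is a $\PV$-function
$W$ such that $\EF$ has polynomial-size proofs of
\[
  \bigl\|\,\Cert(\varphi,f,w)\land\theta\bigl(f,W(\varphi,f,w,a)\bigr)
  \to\Sat(\varphi,a)\,\bigr\| .
\]
Substitute the given $\varphi$, $f$ and $w$, leaving the bits of $a$ free. The first
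premise is now a true statement about constants, which $\EF$ proves by evaluation. The
second is the substitution instance of $\ttf(f)$ in which the bits of $D$ are the
extension variables computing $W(\varphi,f,w,a)$. We obtain $\|\Sat(\varphi,a)\|$, from
which $\EF$ derives $\varphi(a)$ in polynomial size.
\end{proof}

Lemma~\ref{lem:sim} does not assume that $f$ is hard, so the theorem needs no separate
case for unsound axioms.

\begin{theorem}[Main theorem]\label{thm:main}
Let $h$ be any family of Boolean functions, and let $n_0\in\mathbb N$. If
$\EF^{\ttf(h,n_0)}$ or $\iEF^{\ttf(h,n_0)}$ is not polynomially bounded, then
$\ParityP\not\subseteq\Ppoly$, and in particular $\SharpP\not\subseteq\FPpoly$.
\end{theorem}

\begin{proof}
Suppose $\ParityP\subseteq\Ppoly$, which holds if $\SharpP\subseteq\FPpoly$. Let
$\varphi$ be a DNF tautology, and take the field and circuits of
Lemma~\ref{lem:complete}. Let $r\ge r_0$ be least such that $12r\ge n_0$ and $2^r$ bounds
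$m$, $2q$ and the size of $B$. Then $f=h_{12r}$ has length $|\varphi|^{O(1)}$. Since $B$
accepts every input, adding any $r$-design with $m$ sets gives a $w$ of polynomial size
with $\Cert(\varphi,f,w)$. By Lemma~\ref{lem:sim}, $\varphi$ has a polynomial-size proof
in $\EF^{\ttf(h,n_0)}$. By the two observations in Section~\ref{sec:pc}, this system is
polynomially bounded, and so is $\iEF^{\ttf(h,n_0)}$.
\end{proof}

If $h\in\mathbf{NE}\cap\mathbf{coNE}$ and $\Hard(h_\ell)$ holds for all $\ell\ge n_0$,
both systems become Cook--Reckhow systems once each axiom $\ttf(h_\ell)$ is accompanied
by witnesses for the entries of $h_\ell$. These have total size $2^{O(\ell)}$, so the
proofs above remain polynomial. This gives the version of the theorem stated in the
introduction of \cite{AKPS24}. It remains to treat systems that prove the axioms
themselves.

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
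Suppose $\ParityP\subseteq\Ppoly$. For $S=\EF$, take the proofs given by
Theorem~\ref{thm:main} and replace the instance of $\ttf(h_\ell)$ by the corresponding
instance of its $\EF$-proof.

For $S=\iEF$, let $R$ be the system in which a proof of $\psi$ is either an $\EF$-proof,
or a triple $(f,w,\pi)$ such that $\Cert(\psi^\circ,f,w)$ holds and $\pi$ is an
$\iEF$-proof of $\ttf(f)$. The theory $\VOT$ proves that $R$ is sound: the soundness of
$\iEF$ yields $\Hard(f)$, and Proposition~\ref{prop:sound} then shows that $\psi^\circ$,
and hence $\psi$, is a tautology. So $\iEF$ simulates $R$ by Theorem~\ref{thm:kra}. The
certificates from the proof of Theorem~\ref{thm:main}, together with the assumed proofs
of $\ttf(h_\ell)$, show that $R$ is polynomially bounded.
\end{proof}

\begin{thebibliography}{AKPS24}\small

\bibitem[AKPS24]{AKPS24} N.~Arteche, E.~Khaniki, J.~Pich, and R.~Santhanam. From proof
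complexity to circuit complexity via interactive protocols. \emph{ICALP 2024}, LIPIcs
297, article 12. arXiv:2405.02232.

\bibitem[BF90]{BF90} D.~Beaver and J.~Feigenbaum. Hiding instances in multioracle
queries. \emph{STACS 1990}.

\bibitem[BFL91]{BFL91} L.~Babai, L.~Fortnow, and C.~Lund. Non-deterministic exponential
time has two-prover interactive protocols. \emph{Computational Complexity} 1, 1991.

\bibitem[BLR93]{BLR93} M.~Blum, M.~Luby, and R.~Rubinfeld. Self-testing/correcting with
applications to numerical problems. \emph{J. Comput. Syst. Sci.} 47(3), 1993.

\bibitem[Bus86]{Bus86} S.~R. Buss. \emph{Bounded Arithmetic}. Bibliopolis, 1986.

\bibitem[CLOW26]{CLOW26} L.~Chen, J.~Li, I.~C. Oliveira, and R.~Williams. A theory for
probabilistic polynomial-time reasoning. arXiv:2602.09302, 2026.

\bibitem[Coo75]{Coo75} S.~A. Cook. Feasibly constructive proofs and the propositional
calculus. \emph{STOC 1975}.

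\bibitem[GP18]{GP18} J.~A. Grochow and T.~Pitassi. Circuit complexity, proof complexity,
and polynomial identity testing: the Ideal Proof System. \emph{J. ACM} 65(6), 2018.

\bibitem[Je\v{r}07]{Jer07} E.~Je\v{r}\'abek. Approximate counting in bounded arithmetic.
\emph{J. Symb. Logic} 72(3), 2007.

\bibitem[Kha24]{Kha24} E.~Khaniki. Jump operators, interactive proofs and proof
complexity generators. \emph{FOCS 2024}.

\bibitem[KPS26]{KPS26} E.~Khaniki, J.~Pich, and D.~Sokolov. Efficient adversaries.
arXiv:2611.37552, 2026.

\bibitem[Kra95]{Kra95} J.~Kraj\'\i\v{c}ek. \emph{Bounded Arithmetic, Propositional
Logic, and Complexity Theory}. Cambridge University Press, 1995.

\bibitem[Kra04]{Kra04} J.~Kraj\'\i\v{c}ek. Implicit proofs. \emph{J. Symb. Logic} 69(2),
2004.

\bibitem[Kra19]{Kra19} J.~Kraj\'\i\v{c}ek. \emph{Proof Complexity}. Cambridge University
Press, 2019.

\bibitem[Lau83]{Lau83} C.~Lautemann. BPP and the polynomial hierarchy. \emph{Inf.
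Process. Lett.} 17(4), 1983.

\bibitem[LFKN92]{LFKN92} C.~Lund, L.~Fortnow, H.~Karloff, and N.~Nisan. Algebraic
methods for interactive proof systems. \emph{J. ACM} 39(4), 1992.

\bibitem[Lip91]{Lip91} R.~J. Lipton. New directions in testing. In \emph{Distributed
Computing and Cryptography}, DIMACS Series 2, 1991.

\bibitem[NW94]{NW94} N.~Nisan and A.~Wigderson. Hardness vs randomness. \emph{J. Comput.
Syst. Sci.} 49(2), 1994.

\bibitem[Pic15]{Pic15} J.~Pich. Logical strength of complexity theory and a
formalization of the PCP theorem in bounded arithmetic. \emph{Log. Methods Comput. Sci.}
11(2), 2015.

\bibitem[PS23]{PS23} J.~Pich and R.~Santhanam. Towards P${}\neq{}$NP from Extended Frege
lower bounds. arXiv:2312.08163, 2023.

\bibitem[RS96]{RS96} R.~Rubinfeld and M.~Sudan. Robust characterizations of polynomials
with applications to program testing. \emph{SIAM J. Comput.} 25(2), 1996.

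\bibitem[VV86]{VV86} L.~G. Valiant and V.~V. Vazirani. NP is as easy as detecting unique
solutions. \emph{Theor. Comput. Sci.} 47, 1986.

\bibitem[Yao82]{Yao82} A.~C. Yao. Theory and applications of trapdoor functions.
\emph{FOCS 1982}.

\end{thebibliography}
\end{document}
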